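\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{{\mathsf T}}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathsf H}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Xc}{\mathcal X}
\newcommand{\hv}{\bm h}
\newcommand{\xv}{\bm x}
\newcommand{\vv}{\bm v}
\newcommand{\Av}{\bm A}
\newcommand{\rnd}[1]{\langle #1\rangle}

\begin{document}
\title{How Good Must Delayed CSIT Be?\\ Sum-DoF Bounds and Constructions for the $K$-User BC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user multiple-input single-output broadcast channel whose transmitter has current channel estimates with error power $P^{-\alpha}$ and delayed estimates with error power $P^{-\beta}$. For two users, Chen and Elia showed that $\beta=\frac{1+2\alpha}{3}$ gives all the degrees of freedom (DoF) of perfect delayed feedback.

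We prove a new outer bound for $K$ users and give schemes that come within a factor $6/5$ of it for all $K$, $\alpha$ and $\beta$. The bound that follows from earlier results is loose by a factor that grows with $K$. Our bounds determine the sum DoF exactly on three ranges of $\beta$, and they split the two-user threshold in two. Delayed estimates are as useful as current estimates of the same quality if and only if $\beta\le\alpha+\frac{1-\alpha}{K^2-K+1}$. They can be as useful as perfect delayed estimates only if $\beta\ge1-\frac{1-\alpha}{H_K}$, where $H_K$ is the harmonic number. If the delayed quality may be scheduled across users and time with average $\beta$, the second condition is also sufficient, and we obtain the entire sum-DoF tradeoff for three users.
\end{abstract}

\section{Introduction}
Channel state information at the transmitter (CSIT) usually arrives late and with limited precision. We consider both defects in the multiple-input single-output (MISO) broadcast channel (BC) with $K\ge2$ single-antenna users and $M\ge K$ transmit antennas. At time $t=1,\dots,n$, user $k$ receives
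\begin{equation}
y_{k,t}=\hv_{k,t}^\T\xv_t+z_{k,t},
\end{equation}
where the $z_{k,t}$ are independent $\CN(0,1)$ noise samples and $\frac1n\sum_t\E\|\xv_t\|^2\le P$. The transmitter learns each channel vector twice: immediately, with error power $P^{-\alpha}$, and after its use, with error power $P^{-\beta}$.

For $K=2$, Chen and Elia \cite{CE12} achieved the sum DoF $1+\min\{\beta,\frac{1+2\alpha}{3}\}$ and showed it to be optimal for $\beta\ge\frac{1+2\alpha}3$. We extend their sum-DoF result to any number of users and supply a converse for every $\beta$. One consequence is that their saturation effect fades as $K$ grows. With many users, the gain from delayed CSIT is asymptotically proportional to $\beta-\alpha$.

\subsection{Related work}
Maddah-Ali and Tse \cite{MAT} showed that perfect delayed CSIT alone gives the sum DoF $K/H_K$. Imperfect current CSIT was added, for two users, in \cite{YKGY,GJ}. The two-user region of \cite{CE12} was later enlarged in \cite{CE13}, which also allows qualities that vary in time. The one facet left unmatched in the symmetric case of \cite{CE13} is $d_1+d_2\le1+\beta$. Up to details of the channel model, it follows from the aligned image sets bound of Davoodi and Jafar \cite{DJ}. We therefore regard the two-user case as known.

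For $K$ users, two extremes are settled. For $\beta=1$ the sum DoF is $K\alpha+(1-\alpha)K/H_K$, by the converse of \cite{KYG,CYE} and the Q-MAT scheme of de Kerret, Gesbert, Zhang and Elia \cite{QMAT}. For $\beta=\alpha$ it is $1+(K-1)\beta$, by \cite{DJ}. Improving the CSIT until one of these extremes is reached gives
\begin{equation}\label{eq:old}
d_\Sigma\le\min\Big\{1+(K-1)\beta,\ K\alpha+(1-\alpha)\frac K{H_K}\Big\}.
\end{equation}
This is the best earlier outer bound that we know of for the present problem.

Two further works are close to ours. Chen, Yang, \"Ozg\"ur and Goldsmith \cite{CYOG} bound the DoF of a MISO BC with outdated CSIT that runs in parallel with a separate multicast channel. Our scheme $\Xc_1$ is their idea of multicasting all the interference terms, combined with the superposition structure of \cite{CE12}. A converse for their model does not apply here, because our transmitter need not split its signal into two such channels. Rassouli, Hao and Clerckx \cite{RHC} count the fraction of delayed feedback that the scheme of \cite{MAT} consumes. Our converse shows that no scheme reaches $K/H_K$ with less.

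\subsection{Notation and conventions}
We write $[K]=\{1,\dots,K\}$, $H_k=\sum_{i=1}^k1/i$ with $H_0=0$, and $a^+=\max\{a,0\}$. Entropy is denoted by $\Ent$, and $\log$ has base $2$. The letter $C$ stands for constants that do not depend on $n$ or $P$. The messages $W=(W_1,\dots,W_K)$ are independent and uniform, with rates $R_k$. The sum DoF is the limit superior, as $P\to\infty$, of the sum capacity divided by $\log P$. As in \cite{CE12}, the receivers know all channels and all estimates.

\subsection{Structure of paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:ach} describes the schemes, and Section~\ref{sec:conv} proves the outer bound. The Appendix contains some elementary estimates, the comparison of the two bounds, and the proofs of the corollaries.

\section{$K$-user MISO BC with imperfect delayed and imperfect current CSIT}\label{sec:main}
\subsection{Quantification of CSIT quality}
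Let $0\le\alpha<1$ and $\alpha\le\beta_{k,t}\le1$. We take
\[
\hv_{k,t}=\hat\hv_{k,t}+\dot\hv_{k,t}+\ddot\hv_{k,t},\qquad \check\hv_{k,t}=\hat\hv_{k,t}+\dot\hv_{k,t}.
\]
The three summands are circularly symmetric Gaussian vectors with covariances $I$, $(P^{-\alpha}-P^{-\beta_{k,t}})I$ and $P^{-\beta_{k,t}}I$. They are independent of each other and across $k$ and $t$. The current estimate $\hat\hv_{k,t}$ is available at time $t$, and the delayed estimate $\check\hv_{k,t}$ at time $t+1$. The input $\xv_t$ is a function of $W$ and of the estimates available at time $t$. We consider two settings.
\begin{itemize}
\item \emph{Constant quality}, as in \cite{CE12}: $\beta_{k,t}=\beta$ for all $k$ and $t$. The sum DoF is $d_\Sigma$.
\item \emph{Scheduled quality}: the designer fixes any table $(\beta_{k,t})$ with $\frac1{nK}\sum_{k,t}\beta_{k,t}\le\beta$. The sum DoF is $d_\Sigma^{\rm s}\ge d_\Sigma$.
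\end{itemize}
The results are simplest in terms of the normalized quantities $b$, $D$ and $D^{\rm s}$ defined by
\[
b=\frac{\beta-\alpha}{1-\alpha},\qquad d_\Sigma=K\alpha+(1-\alpha)D,\qquad d_\Sigma^{\rm s}=K\alpha+(1-\alpha)D^{\rm s}.
\]

\subsection{Sum DoF with imperfect delayed and imperfect current CSIT}
Each of our schemes is summarized by a triple $(\tau,\mu,f)$, which records its duration, its multicast load and its feedback cost.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|c|c|c|}\hline
\text{Scheme}&\tau&\mu&f\\\hline
\Xc_1&\frac1K&K-1&\tau\\\hline
\Xc_2\quad(K\ge3)&\frac1K+\frac1{(K-1)^2}&\frac{K(K-2)}{K-1}&\tau\\\hline
\Xc_3(i)\quad(0\le i\le K-1)&H_i&\frac{K-i}{i+1}&H_i-\frac iK\\\hline
\Xc_2\text{ followed by }\Xc_3\quad(K=3)&\frac43&\frac12&\frac56\\\hline
\end{array}
\]
Let $L$ be the least concave nondecreasing function on $[0,1]$ that lies above the points $(\frac{\tau}{\tau+\mu},\frac K{\tau+\mu})$. Define $L^{\rm s}$ in the same way from the points $(\frac f{\tau+\mu},\frac K{\tau+\mu})$.

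\begin{theorem}\label{thm}
Let
\begin{equation}\label{eq:U}
U(b)=\min_{1\le j\le K}\ \frac{K\,\big(1+(j-1)b\big)}{j\,(1+H_K-H_j)}.
\end{equation}
For all $M\ge K\ge2$, $0\le\alpha<1$ and $\alpha\le\beta\le1$,
\[
L(b)\le D\le D^{\rm s}\le U(b)\le\tfrac65L(b)\qquad\text{and}\qquad D^{\rm s}\ge L^{\rm s}(b).
\]
\end{theorem}

The terms $j=K$ and $j=1$ of \eqref{eq:U} are the two terms of \eqref{eq:old}. The terms $1<j<K$ are new.

\begin{corollary}[Exact values]\label{cor:exact}
Put $b_1=\frac1{K^2-K+1}$ and $b_2=\frac{K^2-K+1}{K^2-K+1+K^2(K-1)(K-2)}$. Then
\[
D=D^{\rm s}=\begin{cases}
1+(K-1)b,&0\le b\le b_1,\\[2pt]
\frac{K^2}{K^2-1}\big(1+(K-2)b\big),&b_1\le b\le b_2\quad(K\ge3),\\[2pt]
K/H_K,&b\ge1-\frac1{KH_K}.
\end{cases}
\]
For $K=3$ the last value holds for all $b\ge8/11$.
\end{corollary}

In the interior of the middle range, the optimal value is strictly below \eqref{eq:old}. The next corollary gives two thresholds, both equal to $\frac{1+2\alpha}3$ when $K=2$.

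\begin{corollary}[Two thresholds]\label{cor:thr}
\begin{enumerate}
\item[(a)] In both settings, the sum DoF equals $1+(K-1)\beta$, its value with \emph{current} CSIT of quality $\beta$, if and only if $\beta\le\alpha+\frac{1-\alpha}{K^2-K+1}$.
\item[(b)] In both settings, the sum DoF of \emph{perfect} delayed CSIT requires $\beta\ge1-\frac{1-\alpha}{H_K}$. With scheduled quality this condition is also sufficient.
\end{enumerate}
\end{corollary}

\begin{corollary}[Three users]\label{cor:three}
For $K=3$ and all $\alpha,\beta$,
\[
d_\Sigma^{\rm s}=\min\Big\{1+2\beta,\ \frac{9+6\alpha+9\beta}8,\ \frac{18+15\alpha}{11}\Big\}.
\]
\end{corollary}

\begin{corollary}[Many users]\label{cor:many}
For fixed $\alpha<\beta$ and $K\to\infty$, both $d_\Sigma-K\alpha$ and $d_\Sigma^{\rm s}-K\alpha$ are asymptotic to $(\beta-\alpha)K/\ln K$. For $\alpha=0$ and $\beta=1/\ln K$, the bound \eqref{eq:old} exceeds the sum DoF by a factor of order at least $\ln K$.
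\end{corollary}

We will use the following estimates, which are proved in the Appendix. From now on, \emph{noise} means any term whose second moment is bounded uniformly in $P$. It may depend on the signals.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(a)] If $\zeta$ is a random Gaussian integer and $\lambda=\E\log(1+|\zeta|^2)$, then $\Ent(\zeta)\le\lambda+2\log(1+\lambda)+C$.
\item[(b)] If $\xi\sim\CN(\bar\xi,s^2)$ and $r>0$, then $\Pr(|\xi|\le r)\le5r^2/(r^2+|\bar\xi|^2+s^2)$.
\item[(c)] Let $G$ be a square matrix whose entries, given the current estimates, are holomorphic polynomials in the $\dot\hv_k$ and $\ddot\hv_k$. Let $G_0$ be its value when these vectors vanish. Then $\E\log|\det G|\ge\E\log|\det G_0|$.
\item[(d)] Let $\bm u$ have independent $\CN(0,P^{\gamma_i})$ entries and be independent of a variable $V$ that determines $G$. Then
$I(\bm u;G\bm u+\text{noise}\mid V)\ge\sum_i\gamma_i\log P+2\,\E\log|\det G|-C$.
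\end{enumerate}
\end{lemma}

\section{Multi-phase precoding schemes}\label{sec:ach}
We use $K$ antennas, drop the time index, and put $\delta=\beta-\alpha$. A \emph{unit} of information is $\delta\log P$ bits. Let $\vv_k$ be a unit vector that depends only on $(\hat\hv_l)_{l\ne k}$ and satisfies $\hat\hv_l^\T\vv_k=0$ for $l\ne k$. Write
\[
g_k=\hat\hv_k^\T\vv_k\sim\CN(0,1),\qquad \check g_{lk}=\check\hv_l^\T\vv_k .
\]
For $l\ne k$, the coefficient $\check g_{lk}$ is a centered Gaussian of variance at most $P^{-\alpha}$. The symbol $p_k$ always denotes a private codeword for user $k$, with power $P^\alpha$ and prelog $\alpha$. Rounding to the nearest Gaussian integer is denoted by $\rnd{\cdot}$.

In every channel use the input is $\xv=\xv_c+\xv'$. Here $\xv'$ has power $O(P^\beta)$, and $\xv_c$ is a common codeword of power $P$ and prelog $1-\beta$, sent from the first antenna. Every user first decodes $\xv_c$ and removes it. This is possible by Lemma~\ref{lem:tools}(d), applied to $P^{-\beta/2}y_k$. What remains is
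\[
y_k=\hv_k^\T\xv'+z_k=\check\hv_k^\T\xv'+\text{noise}.
\]
To \emph{multicast} a string is to send it in $\xv_c$. Scaling the input by a constant restores the power constraint and affects none of the estimates below.

Three conventions apply to all the schemes.
\begin{enumerate}
\item Transmission runs in many rounds. In a round, each phase occupies a long block and uses fresh independent Gaussian codebooks. Whatever one round generates is sent in the next. What is pending after the last round is multicast, at a cost that vanishes as the number of rounds grows.
\item By Lemma~\ref{lem:tools}(a), an i.i.d.\ sequence of Gaussian integers with second moment $O(P^\delta)$ has a fixed-length description of one unit plus $O(1)$ bits per symbol, with vanishing error probability.
\item Rates are matched only up to $O(1)$ bits per channel use. All excess bits are multicast in extra channel uses, which take a fraction $O(1/\log P)$ of the time.
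\end{enumerate}
Each decoder is analyzed on the assumption that the earlier decoding steps succeeded. It then faces a memoryless channel, and the usual point-to-point, multiple-access and Slepian--Wolf theorems apply \cite{CT}.

Every channel use gives each user the prelog $\alpha$. In addition, to deliver one unit to each user, a scheme needs $\tau$ channel uses and multicasts $\mu$ units. We now compute these two numbers.

\subsection{Scheme $\Xc_1$: serving all users at once}
The transmitter sends
\[
\xv'=\sum_k\xv_k,\qquad \xv_k=\vv_ks_k+\sum_{l\ne k}\vv_la_{kl}.
\]
The vector $(s_k,(a_{kl})_{l\ne k})$ is a codeword for user $k$. Its entry $s_k$ has power $P^\beta$, and each $a_{kl}$ has power $P^\delta$. With delayed CSIT, the transmitter computes
\[
\iota_{lk}=\rnd{\check\hv_l^\T\xv_k},\qquad l\ne k .
\]
These $K(K-1)$ integers have second moment $O(P^\delta)$, and they are multicast.

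User $k$ needs only the $\iota_{lk}$, $l\ne k$, and the sum $\sum_{m\ne k}\iota_{km}$. After subtracting the sum from $y_k$, it knows $\check\hv_l^\T\xv_k$ up to noise for all $l\in[K]$. The matrix of this system is $G=(\check g_{lm})$, and $G_0=\operatorname{diag}(g_1,\dots,g_K)$. By Lemma~\ref{lem:tools}(c,d), the codeword can carry the prelog $\beta+(K-1)\delta=\alpha+K\delta$. Hence $\tau=1/K$ and $\mu=K-1$.

\subsection{Scheme $\Xc_2$: reducing the multicast load}
\subsubsection{Phase 1}
This is $\Xc_1$, except that the $\iota_{lk}$ are not multicast. For each $l$, form the tuple $(A_1,\dots,A_K)$ with $A_k=\iota_{lk}$ for $k\ne l$ and $A_l=-\sum_{k\ne l}\iota_{lk}$. Its entries sum to zero, and user $k$ needs only $A_k$. Each channel use creates $K$ such tuples.

\subsubsection{Phase 2}
Stack $N=(K-1)^2$ tuples into vectors $\Av_1,\dots,\Av_K$ of length $N$, so that $\sum_m\Av_m=0$. We group $N$ uses of phase~1 with $K$ uses of phase~2, and these groups are i.i.d. For fixed vectors $\bm\phi_{km}\in\mathbb C^N$, chosen below, send
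\[
\xv'=\sum_k\vv_k\Big(p_k+P^{\alpha/2}\bm\phi_{kk}^\T\Av_k+\sum_{m\ne k}\bm\phi_{km}^\T\Av_m\Big).
\]
Then
\[
y_k=\check g_{kk}p_k+\sum_m\bm\theta_{km}^\T\Av_m+\text{noise},\qquad
\bm\theta_{km}=P^{\alpha/2}\check g_{km}\bm\phi_{mm}+\sum_{r\ne m}\check g_{kr}\bm\phi_{rm}.
\]
For $m\ne k$, the moments of $\bm\theta_{km}$ are bounded uniformly in $P$, and so are those of $P^{-\alpha/2}\bm\theta_{kk}$. For all distinct $k,l,m$, the transmitter multicasts
\[
\omega_{klm}=\rnd{(\bm\theta_{km}-\bm\theta_{kl})^\T\Av_m}.
\]
Each of these integers has second moment $O(P^\delta)$ and so costs one unit.

\subsubsection{Decoding}
Since $\sum_m\Av_m=0$, user $k$ can form, for each $l\ne k$,
\begin{equation}\label{eq:ytilde}
\tilde y_l=y_k-\sum_{m\notin\{k,l\}}\omega_{klm}=\check g_{kk}p_k+(\bm\theta_{kk}-\bm\theta_{kl})^\T\Av_k+\text{noise}.
\end{equation}
Fix $l_0\ne k$. The user has the following $N$ observations of $\Av_k$. The last column gives the corresponding row of the coefficient matrix when the estimation errors vanish.
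\[
\begin{array}{lll}
\omega_{rlk}&(r,l,k\text{ distinct})&g_r(\bm\phi_{rk}-\bm\phi_{rl})^\T\\
\tilde y_{l_0}-\tilde y_l&(l\ne k,l_0)&g_k(\bm\phi_{kl}-\bm\phi_{kl_0})^\T\\
P^{-\alpha/2}\tilde y_{l_0}&&g_k(\bm\phi_{kk}-P^{-\alpha/2}\bm\phi_{kl_0})^\T
\end{array}
\]
Together they equal $\Theta\Av_k+\text{noise}$, where $\Theta$ has bounded moments.

Each row contains a vector that appears in no other row, namely $\bm\phi_{rl}$, $\bm\phi_{kl}$ or $\bm\phi_{kk}$. Remove the factors $g_r$ and replace $P^{-\alpha/2}$ by its limit, which is $0$ or $1$. The determinant is then a nonzero polynomial in the $\bm\phi$'s. We choose the $\bm\phi$'s so that it is nonzero for every $k$.

For large $P$, Lemma~\ref{lem:tools}(c) gives $\E\log|\det\Theta|\ge-C$. Since $1+\|\Theta^{-1}\|\le2(1+\|\Theta\|)^N/|\det\Theta|$, it follows that $\E\log(1+\|\Theta^{-1}\|)\le C$. Invert $\Theta$, round, and apply Lemma~\ref{lem:tools}(a) to the error. This shows that $\Av_k$ has entropy $O(1)$ given the observations and the channel. A multicast Slepian--Wolf index of $O(1)$ bits per use therefore gives user $k$ the vector $\Av_k$ exactly. The user then decodes $p_k$ from \eqref{eq:ytilde} and completes the decoding of phase~1.

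One unit per user takes $1/K$ uses of phase~1, which create one tuple, and $1/N$ uses of phase~2. Hence $\tau=\frac1K+\frac1N$ and $\mu=K(K-1)(K-2)/N$, as in the table.

\subsection{Scheme $\Xc_3(i)$: stopping after $i$ phases}
This scheme is a variant of Q-MAT \cite{QMAT}, placed beneath the common codeword and truncated. The phase structure comes from \cite{MAT}, and the auxiliary codewords $q_l$ come from \cite{QMAT}. A message has \emph{order} $r$ if it is wanted by a set of $r$ users.

\subsubsection{Phase $r$, $1\le r\le i$}
The phase is divided equally among the sets $S$ of size $r$. With $\vv_S=\sum_{k\in S}\vv_k$, send
\[
\xv'=\vv_Ss+\sum_{l\notin S}\vv_l(q_l+a_l)+\sum_k\vv_kp_k .
\]
The message for $S$ is carried by two codewords. The first, $s$, has power $P^\beta$ and carries one unit. The second, $\bm a=(a_l)_{l\notin S}$, has entries of power $P^\delta$ and carries $K-r$ units. For $l\notin S$, the transmitter later computes
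\[
\iota_l^S=\Big\langle\check\hv_l^\T\Big(\vv_Ss+\sum_{m\notin S}\vv_ma_m+\sum_{m\notin S\cup\{l\}}\vv_mq_m\Big)\Big\rangle,
\]
which has second moment $O(P^\delta)$. The codeword $q_l$ has power $P^\beta$ and carries one unit, namely the description of $\iota_l^S$ from the previous round.

For each set $S'$ of size $r+1$, take the $r+1$ descriptions of $\iota_l^{S'\setminus\{l\}}$, $l\in S'$. Add one of them, modulo $2$, to each of the others. The resulting $r$ strings form the message of order $r+1$ for $S'$. Messages of order $i+1$ are multicast.

\subsubsection{Decoding at a user $l\notin S$}
Suppose that the user knows $\iota_l^S$ for some round. In that round it has
\[
y_l-\iota_l^S=\check g_{ll}(q_l+p_l)+\text{noise}.
\]
By Lemma~\ref{lem:tools}(c,d), the mutual information has prelog at least $\beta$ for $q_l$ given $p_l$, and at least $\alpha$ for $p_l$ given $q_l$. For the pair it is therefore at least $\beta=\delta+\alpha$. The user decodes both codewords and so learns $\iota_l^S$ for the previous round. Working backwards from the last round, it recovers every $\iota_l^S$ and every $p_l$.

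\subsubsection{Decoding at a user $k\in S$}
We use downward induction on $r$. The user knows its messages of order $r+1$. By the previous step, it also knows one description in each group that was used to form them. It thus obtains $\iota_l^S$ for all $l\notin S$ and all rounds, and hence all the $q_l$.

After removing the $q_l$ from $y_k$ and from the $\iota_l^S$, it faces a multiple-access channel with inputs $s$, $\bm a$ and $p_k$. When the estimation errors vanish, the outputs are, up to noise,
\[
g_k(s+p_k)\qquad\text{and}\qquad g_la_l\quad(l\notin S).
\]
Consider a subset of the three inputs, with the others known. If the subset does not contain both $s$ and $p_k$, it has a square subsystem with diagonal $G_0$. Lemma~\ref{lem:tools}(c,d) then gives a prelog equal to the sum of the power exponents, which is at least the sum of the rate prelogs. If the subset contains both, revealing $p_k$ can only reduce the mutual information, because the inputs are independent. The exponent $\beta=\delta+\alpha$ of $s$ then covers the rates of both $s$ and $p_k$. So all three codewords are decoded. This step uses $\hv_k$ itself and needs no delayed CSIT for the users in $S$.

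\subsubsection{Durations}
One use of phase $r$ consumes $K-r+1$ units of order $r$ and creates $(K-r)r/(r+1)$ units of order $r+1$. Start with $K$ units of order~1. By induction, phase $r$ lasts $1/r$ uses and leaves $(K-r)/(r+1)$ units. Hence $\tau=H_i$ and $\mu=(K-i)/(i+1)$.

For $K=3$, the integer $\omega_{klm}$ of $\Xc_2$ is used only by users $k$ and $m$. The $3/2$ units that $\Xc_2$ multicasts can therefore be sent as messages of order~2. This takes $3/4$ uses of phase~2 of $\Xc_3$ and leaves $1/2$ unit to multicast, which gives the last row of the table.

\subsection{DoF calculation}
\emph{Constant quality.} Suppose that $b=\tau/(\tau+\mu)$. The common codeword carries $(1-\beta)/\delta=\mu/\tau$ units per use, which is exactly the load. Each user gets
\[
\alpha+\frac\delta\tau=\alpha+\frac{1-\alpha}{\tau+\mu},
\]
so $D\ge K/(\tau+\mu)$. For $\Xc_3(0)$ we send $\xv=\xv_c+\sum_k\vv_kp_k$, with prelog $1-\alpha$ on $\xv_c$, and get $D\ge1$.

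Running several schemes beneath a shared common codeword averages their pairs $(\tau,\mu)$. This traces the segments between the points that define $L$. A scheme designed for some $\beta$ also works for any larger $\beta$. Hence $D\ge L(b)$.

\emph{Scheduled quality.} Run the phases with $\beta=1$ and no common codeword, so that a unit is $(1-\alpha)\log P$ bits. Send the multicast load in $\mu$ separate uses of $\xv=\xv_c+\sum_k\vv_kp_k$. Each user again gets $\alpha+(1-\alpha)/(\tau+\mu)$.

Set $\beta_{k,t}=1$ where delayed CSIT is used, and $\beta_{k,t}=\alpha$ elsewhere. It is used for all users in the phases of $\Xc_1$ and $\Xc_2$, and for $K-r$ users in phase $r$ of $\Xc_3$. Averaged over the users, it is needed during $f$ of the $\tau+\mu$ uses. For $\Xc_3(i)$, for example, $f=\sum_{r\le i}\frac{K-r}{Kr}=H_i-\frac iK$. Time sharing now gives $D^{\rm s}\ge L^{\rm s}(b)$.

\section{Outer bound}\label{sec:conv}
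The schemes above use the top of the signal as a common layer, but an arbitrary code need not do so. We show that every code has a weak form of this structure. At each time, each receiver has a resolution level below which its observation is of no use to it. Sufficiently far above that level, it can recover the whole transmitted vector. The levels may differ between users and may depend on the messages and on future estimates. Averaging over the order of the users will show that this freedom cannot lift the sum DoF above $U$.

The collision estimates below follow the aligned image sets method \cite{DJ}. The chain of side information follows \cite{MAT,CYE}. Choosing an extremal profile and resampling from a posterior distribution are devices familiar from proofs of the spread lemma in combinatorics \cite{MNSZ}.

Fix a table $(\beta_{k,t})$ and a reliable code, and put $\sigma_{k,t}=P^{-\beta_{k,t}/2}$. Let $\Gc$ collect all the estimates in the block, and let $\Hc$ collect $\Gc$ and all the channels. We write $A\lesssim B$ for $A\le B+O(n\log\log P)+o(n)$, where $o(n)$ refers to $n\to\infty$ at fixed $P$. For an integer $\ell\ge0$, let $[\xi]_\ell=\lfloor2^{-\ell/2}\xi\rfloor$, with the floor applied to every real coordinate.

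Suppose that $\ell_t$ and $\hat\xi_t$ are functions of $V$. Lemma~\ref{lem:tools}(a), applied to $[\xi_t]_{\ell_t}-[\hat\xi_t]_{\ell_t}$, and concavity give
\begin{equation}\label{eq:desc}
\Ent\big(([\xi_t]_{\ell_t})_t\mid V\big)\lesssim\sum_t\E\log\big(1+2^{-\ell_t}|\xi_t-\hat\xi_t|^2\big),
\end{equation}
provided that the sum is $O(n\log P)$. This proviso holds in every use below. For a finite array $m$ of nonnegative integers, put
\[
|m|=\sum_em_e,\qquad\nu(m)=\prod_e(1+m_e)^{-2}.
\]
The sum of $\nu$ over all arrays with $q$ entries is at most $2^q$.

\subsection{Resolution levels}
\begin{lemma}\label{lem:level}
For each $k$ there is a sequence $\ell_k=(\ell_{k,t})_t$ of nonnegative integers, which is a function of $(W,\Gc)$, such that $\E\log\frac1{\nu(\ell_k)}\lesssim0$ and $\Ent(\ell_k)\lesssim0$, and such that
\[
Z_k=\big([\hv_{k,t}^\T\xv_t]_{\ell_{k,t}}\big)_t,\qquad
T_k=\big([\check\hv_{k,t}^\T\xv_t]_{\ell_{k,t}},\,[\sigma_{k,t}\xv_t]_{\ell_{k,t}}\big)_t
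\]
satisfy $\Ent(W_k,T_k\mid Z_k,\ell_k,\Hc)\lesssim0$.
\end{lemma}

\begin{IEEEproof}
We drop the index $k$ except on $W_k$. Let $Y=([\hv_t^\T\xv_t]_0)_t$. Since $\E|y_t-Y_t|^2\le3$, we have $I(W;(y_t)_t\mid Y,\Hc)\le n\log3$. Fano's inequality then gives
\begin{equation}\label{eq:fano}
\Ent(W_k\mid Y,\Hc)\lesssim0 .
\end{equation}

\emph{Choice of the levels.} Condition on $\Gc$. The input $\xv_t(w)$ is then determined by the message tuple $w$, while the errors $\ddot\hv_t$ remain independent. Put $\bm V_t(w)=(\check\hv_t^\T\xv_t(w),\sigma_t\xv_t(w))$. Let $W'$ be uniform on the tuples that agree with $w$ in position $k$, and define
\[
B_m(w)=\Pr\big(\|\bm V_t(W')-\bm V_t(w)\|^2\le2^{m_t}\text{ for all }t\big).
\]
Let $\ell(w)$ be the first maximizer of $2^{-|m|}B_m(w)/\nu(m)$ in a fixed enumeration of the sequences $m$. It exists because this expression is positive and tends to zero as $|m|\to\infty$.

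For two tuples $w,w'$, the variables $\hv_t^\T(\xv_t(w)-\xv_t(w'))$ are independent Gaussians. The squared modulus of the mean plus the variance of the $t$th one is $\|\bm V_t(w)-\bm V_t(w')\|^2$. Let $m_t\ge0$ be the least integer such that this quantity is at most $2^{m_t}$. By Lemma~\ref{lem:tools}(b) with $r^2=2$, the two tuples give the same $Y$ with probability at most $20^n2^{-|m|}$. Grouping the tuples $w'$ by $m$, we get
\[
\Pr\big(Y(W')=Y(w)\mid\Gc\big)\le20^n\sum_m2^{-|m|}B_m(w)\le40^n\,\frac{2^{-|\ell|}B_\ell(w)}{\nu(\ell)} .
\]
Jensen's inequality over the errors $\ddot\hv_t$ yields
\begin{equation}\label{eq:ais}
\Ent(Y\mid W_k,\Hc)\ge\E\Big[|\ell|+\log\nu(\ell)+\log\frac1{B_\ell(W)}\Big]-Cn .
\end{equation}
The left side is $O(n\log P)$ by \eqref{eq:desc}. Also $B_\ell\le1$ and $|\ell|+\log\nu(\ell)\ge|\ell|/2-Cn$. Hence $\E|\ell|=O(n\log P)$. Concavity gives $\E\log(1/\nu(\ell))\lesssim0$, and Gibbs' inequality gives $\Ent(\ell)\lesssim0$.

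\emph{From balls to cells.} Let $T^m$ denote $T$ computed with the levels $m$. For an integer array $a$, let $Q(m,a)$ be the probability that $T^m(W')$ is within $1$ of $a$ in every real coordinate. The function $Q$ depends only on $(W_k,\Gc)$. We have $B_m(w)\le Q(m,T^m(w))$ and $\sum_aQ(m,a)\le C^n$. Gibbs' inequality with the weights $\nu(m)Q(m,a)$ therefore gives
\[
\Ent(\ell,T\mid W_k,\Gc)\lesssim\E\log\frac1{B_\ell(W)} .
\]
Combining this with \eqref{eq:ais},
\begin{equation}\label{eq:split}
\E|\ell|+\Ent(T\mid W_k,\ell,\Hc)\lesssim\Ent(Y\mid W_k,\Hc).
\end{equation}

\emph{Conclusion.} By \eqref{eq:desc}, $\Ent(Y\mid Z,\ell,\Hc)\lesssim\E|\ell|$. Using \eqref{eq:split}, \eqref{eq:fano} and this bound in turn,
\[
\Ent(W_k,T\mid\ell,\Hc)\lesssim\Ent(W_k,Y\mid\Hc)-\E|\ell|\lesssim\Ent(Y\mid\Hc)-\E|\ell|\lesssim\Ent(Z\mid\ell,\Hc).
\]
Next, $\hv_t^\T\xv_t=\check\hv_t^\T\xv_t+(\ddot\hv_t/\sigma_t)^\T(\sigma_t\xv_t)$. So $(T,\ell,\Hc)$ determines $\hv_t^\T\xv_t$ with squared error at most $C2^{\ell_t}(1+\|\ddot\hv_t/\sigma_t\|^2)$, and \eqref{eq:desc} gives $\Ent(Z\mid T,\ell,\Hc)\lesssim0$. Thus
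\[
\Ent(W_k,T\mid Z,\ell,\Hc)=\Ent(W_k,T\mid\ell,\Hc)+\Ent(Z\mid W_k,T,\ell,\Hc)-\Ent(Z\mid\ell,\Hc)\lesssim0 .
\]
\end{IEEEproof}

\subsection{What a set of users knows about the input}
Let $\Omega=(\Hc,\ell_1,\dots,\ell_K)$. For $S\subseteq[K]$, write $W_S=(W_i)_{i\in S}$ and $T_S=(T_i)_{i\in S}$, and put
\[
u_S=\Ent(T_S\mid W_S,\Omega),\qquad u_\emptyset=0 .
\]

\begin{lemma}\label{lem:sets}
There are random variables $s_t(S)\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] The function $S\mapsto s_t(S)$ is nonincreasing under inclusion, $s_t(\emptyset)=\log(1+\|\xv_t\|^2)$, and $s_t(\{i\})\le\ell_{i,t}+\beta_{i,t}\log P+C$.
\item[(b)] For $k\notin S$, $\ \Ent(Z_k\mid W_S,T_S,\Omega)\lesssim\sum_t\E\,(s_t(S)-\ell_{k,t})^+$.
\item[(c)] $\sum_t\sum_{i\in S}\E\,(s_t(S)-\ell_{i,t}-\alpha\log P)^+\lesssim u_S$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For nonempty $S$, draw a tuple $W^S$ from the conditional law of $W$ given $(W_S,T_S,\Omega)$. We use auxiliary randomness $\rho$ that is independent of $(W,\Hc)$. Let $\xv_t^S$ be the input that $W^S$ produces with the same estimates, and let $\xv_t^\emptyset=0$. Define
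\[
s_t(S)=\min_{R\subseteq S}\log\big(1+\|\xv_t-\xv_t^R\|^2\big).
\]
Almost surely, $W^S$ and $W$ give the same levels and the same $T_S$. So for $i\in S$, the difference $\bm\Delta=\xv_t-\xv_t^S$ and the level $m=\ell_{i,t}$ satisfy
\begin{equation}\label{eq:cell}
|\check\hv_{i,t}^\T\bm\Delta|^2\le2\cdot2^m,\qquad\sigma_{i,t}^2\|\bm\Delta\|^2\le2M\,2^m .
\end{equation}
This proves (a).

For (b), note that every $\xv_t^R$ with $R\subseteq S$ is a function of $(W_S,T_S,\Omega,\rho)$. Conditioning on $\rho$ costs nothing, and revealing a minimizing set $R_t$ for each $t$ costs at most $Kn$ bits. Now apply \eqref{eq:desc} with $\hat\xi_t=\hv_{k,t}^\T\xv_t^{R_t}$. Its $t$th term is at most $\E(s_t(S)-\ell_{k,t})^++\E\log(1+\|\hv_{k,t}\|^2)+1$.

For (c), fix two tuples $w,w'$ and a deterministic array $m=(m_{i,t})_{i\in S,\,t\le n}$. Put $\bm\Delta_t=\xv_t(w)-\xv_t(w')$. Let $J_{i,t}$ be the indicator that \eqref{eq:cell} holds for $\bm\Delta_t$ and $m_{i,t}$, and define
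\[
\Gamma_t(m)=\prod_{i\in S}J_{i,t}\,\big(1+2^{-m_{i,t}}P^{-\alpha}\|\bm\Delta_t\|^2\big).
\]
Condition on the estimates available at time $t$. Then $\bm\Delta_t$ is fixed, and the variables $\check\hv_{i,t}^\T\bm\Delta_t$, $i\in S$, are independent Gaussians with variances $v_i=(P^{-\alpha}-\sigma_{i,t}^2)\|\bm\Delta_t\|^2$. By Lemma~\ref{lem:tools}(b), $J_{i,t}=1$ has probability at most $10/(1+2^{-m_{i,t}}v_i)$. When $J_{i,t}=1$, the second inequality in \eqref{eq:cell} gives
\[
1+2^{-m_{i,t}}P^{-\alpha}\|\bm\Delta_t\|^2\le(2M+1)(1+2^{-m_{i,t}}v_i).
\]
So the conditional mean of $\Gamma_t(m)$ is at most $C$. Since $\Gamma_1,\dots,\Gamma_{t-1}$ are fixed under this conditioning, $\E\prod_t\Gamma_t(m)\le C^n$. Consequently
\[
F(w,w')=\sum_m\nu(m)\prod_t\Gamma_t(m)\qquad\text{satisfies}\qquad\E F(w,w')\le C^n .
\]
The sum over all $m$ is what allows the actual levels to depend on future estimates.

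Let $\Lambda=(\ell_1,\dots,\ell_K,T_S)$, and let $\psi$ be the conditional probability of its realized value given $(W_S,\Hc)$. Let $W'$ agree with $W$ on $S$ and otherwise be an independent copy of it. The pair $(W,W')$ is independent of $\Hc$. Given $(W_S,\Hc)$, the law of $(W,W^S)$ is the law of $(W,W')$ weighted by $\mathbf 1\{\Lambda(W)=\Lambda(W')\}/\psi$. Therefore
\[
\E\big[\psi\,F(W,W^S)\big]\le\E F(W,W')\le C^n .
\]
By Jensen's inequality,
\[
\E\log F(W,W^S)\le\Ent(\Lambda\mid W_S,\Hc)+Cn\lesssim u_S .
\]
In $F(W,W^S)$, keep only the term $m=(\ell_i)_{i\in S}$. Its indicators all equal $1$ by \eqref{eq:cell}, and its weight contributes $\E\log(1/\nu(m))\lesssim0$. Finally, for $0<a\le1$ and $y\ge0$ we have $\log(1+ay)\ge(\log(1+y)+\log a)^+$. Taking $a=2^{-\ell_{i,t}}P^{-\alpha}$ and $y=\|\xv_t-\xv_t^S\|^2$ proves (c).
\end{IEEEproof}

\subsection{Averaging over the order of the users}
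Fix $j\in[K]$. Put $c_k=\min\{1,j/k\}$ for $k\le K$, and $c_{K+1}=0$. These weights are nonincreasing, and their sum is $j(1+H_K-H_j)$. For a permutation $\pi$ of $[K]$, let $S_k=\{\pi(1),\dots,\pi(k)\}$.

\begin{lemma}\label{lem:order}
Let $s$ be a real set function that is nonincreasing under inclusion, and let $\ell_1,\dots,\ell_K\ge0$ be numbers. Put
\[
\Phi(\pi)=\sum_{k=1}^Kc_k\big(s(S_{k-1})-\ell_{\pi(k)}\big)^+-\sum_{k=1}^K(c_k-c_{k+1})\sum_{i\in S_k}\big(s(S_k)-\ell_i\big)^+ .
\]
Then the average of $\Phi$ over all $\pi$ is at most
\[
s(\emptyset)^++\frac{j-1}K\sum_i\big(s(\{i\})-\ell_i\big)^+ .
\]
\end{lemma}

\begin{IEEEproof}
Write $(s-\ell)^+=\int_0^\infty\mathbf 1\{\ell<\lambda\le s\}\,d\lambda$, and fix $\lambda>0$. The integrand of $\Phi$ is zero unless $\lambda\le s(\emptyset)$, so assume this. Let $A=\{i:\ell_i<\lambda\}$ and $a_k=|S_k\cap A|$. Let $\kappa$ be the least $k$ with $s(S_k)<\lambda$. If there is no such $k$, summation by parts shows that the integrand is zero. Otherwise it equals
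\[
\sum_{k\le\kappa}c_k(a_k-a_{k-1})-\sum_{k<\kappa}(c_k-c_{k+1})a_k=c_\kappa a_\kappa .
\]
This is at most $1$ if $\kappa=1$. If $\kappa\ge2$, then
\[
c_\kappa a_\kappa\le c_\kappa(1+a_{\kappa-1})\le1+(j-1)\frac{a_{\kappa-1}}{\kappa-1}.
\]
To see the last inequality, note that both sides are affine in $a_{\kappa-1}\in[0,\kappa-1]$. At the two endpoints it reads $c_\kappa\le1$ and $\kappa c_\kappa\le j$.

Now let $\pi$ be uniform. By monotonicity, the event $\kappa=k$ depends only on the set $S_{k-1}$ and the element $\pi(k)$. Given these, $\pi(1)$ is uniform on $S_{k-1}$. Hence
\[
\E\Big[\frac{a_{\kappa-1}}{\kappa-1}\,\mathbf 1\{2\le\kappa\le K\}\Big]
=\Pr\big(\pi(1)\in A,\ 2\le\kappa\le K\big)
\le\frac1K\sum_i\mathbf 1\{\ell_i<\lambda\le s(\{i\})\}.
\]
Integrating over $\lambda$ completes the proof.
\end{IEEEproof}

\subsection{Proof that $D^{\rm s}\le U(b)$}
For $k\notin S$, expand $\Ent(W_k,T_k,T_S\mid W_S,\Omega)$ in two ways:
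\[
\Ent(W_k\mid W_S,\Omega)+u_{S\cup\{k\}}=u_S+\Ent(W_k,T_k\mid W_S,T_S,\Omega).
\]
The levels have negligible entropy, so $nR_k\lesssim\Ent(W_k\mid W_S,\Omega)$. Lemma~\ref{lem:level} and Lemma~\ref{lem:sets}(b) then give
\[
nR_k+u_{S\cup\{k\}}-u_S\lesssim\Ent(Z_k\mid W_S,T_S,\Omega)
\lesssim n\alpha\log P+\sum_t\E\big(s_t(S)-\alpha\log P-\ell_{k,t}\big)^+ .
\]
Apply this to the user $\pi(k)$ and the set $S_{k-1}$, multiply by $c_k$, and sum over $k$. The $u$ terms add up to $\sum_k(c_k-c_{k+1})u_{S_k}$, which we bound from below by Lemma~\ref{lem:sets}(c). We obtain
\[
n\sum_kc_k\big(R_{\pi(k)}-\alpha\log P\big)\lesssim\sum_t\E\,\Phi_t(\pi),
\]
where $\Phi_t$ is the quantity of Lemma~\ref{lem:order} for the function $s_t-\alpha\log P$ and the levels $\ell_{i,t}$.

Average over $\pi$ and apply Lemma~\ref{lem:order} to each realization. By Lemma~\ref{lem:sets}(a), concavity and the power constraint,
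\begin{gather*}
\sum_t\E\big(s_t(\emptyset)-\alpha\log P\big)^+\le n(1-\alpha)\log P+Cn,\\
\big(s_t(\{i\})-\alpha\log P-\ell_{i,t}\big)^+\le(\beta_{i,t}-\alpha)\log P+C .
\end{gather*}
Divide by $n\log P$, and let first $n$ and then $P$ tend to infinity. The result is
\[
j(1+H_K-H_j)\Big(\frac{d_\Sigma^{\rm s}}K-\alpha\Big)\le1-\alpha+(j-1)(\beta-\alpha).
\]
This holds for every $j\in[K]$, so $D^{\rm s}\le U(b)$. \hfill$\Box$

\section{Conclusions}
The sum DoF of the $K$-user MISO BC with imperfect current and imperfect delayed CSIT is now known within a factor $6/5$ for all parameters, and exactly in the cases of Corollaries~\ref{cor:exact}--\ref{cor:three}. The delayed quality needed to match perfect delayed CSIT tends to $1$ as the number of users grows.

We have not determined the exact sum DoF everywhere. With constant quality it remains open for $b_2<b<1-\frac1{KH_K}$ when $K\ge4$, and for $\frac7{25}<b<\frac8{11}$ when $K=3$. In particular, we do not claim that the condition of Corollary~\ref{cor:thr}(b) is sufficient without scheduling. The full DoF region for $K\ge3$ is also left open.

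\section{Appendix -- Details of the proofs}
\subsection{Proof of Lemma~\ref{lem:tools}}
(a) The weights $(1+|z|^2)^{-1}(1+\log(1+|z|^2))^{-2}$ are summable over the Gaussian integers. Apply Gibbs' inequality and then Jensen's inequality.

(b) Put $A=|\bar\xi|^2+s^2$. The claim is trivial if $A\le4r^2$ or $s=0$. Otherwise, $e^{-y}\le1/(1+y)$ shows that the density at $z$ is at most $1/(\pi(s^2+|z-\bar\xi|^2))$. For $|z|\le r$ we have $s^2+|z-\bar\xi|^2\ge A/2-r^2\ge A/4$. The probability is therefore at most $4r^2/A\le5r^2/(r^2+A)$.

(c) Multiply all the error vectors by one complex number $z$. The determinant becomes a polynomial in $z$. By Jensen's formula, the mean of its log-modulus over $|z|=1$ is at least $\log|\det G_0|$. For $|z|=1$, the multiplication preserves the law of the errors.

(d) Let $\bm r$ be the observation, and let $\mathsf h$ denote differential entropy. Then
\[
\mathsf h(\bm u\mid\bm r,V)=\mathsf h(G\bm u-\bm r\mid\bm r,V)-2\,\E\log|\det G|\le C-2\,\E\log|\det G|,
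\]
because $G\bm u-\bm r$ has bounded second moment. Subtract this from $\mathsf h(\bm u)$.

\subsection{Proof that $U\le\frac65L$}
For real $x\ge1$, define
\[
A(x)=\min_{1\le j\le K}\{j+x(H_K-H_j)\},\qquad
B(x)=\min_{0\le i<K}\Big\{\frac{K-i}{i+1}+xH_i\Big\}.
\]
The function $A$ is concave and nondecreasing. It equals $j(1+H_K-H_j)$ at each integer $x=j\le K$, is affine between consecutive integers, and equals $K$ for $x\ge K$. Interpolating the terms of \eqref{eq:U} gives
\[
U(b)A(x)\le K(1+(x-1)b)\qquad\text{for all }x\ge1 .
\]

Fix $b$. Since $L$ is positive, concave, nondecreasing and piecewise linear, it has a supporting line $b'\mapsto\gamma(1+(x-1)b')$ at $b$, with $\gamma>0$ and $x\ge1$. The point of each $\Xc_3(i)$ lies on or below this line, which means that $K\le\gamma(\mu+x\tau)$. Hence $\gamma\ge K/B(x)$ and $U(b)/L(b)\le B(x)/A(x)$. It remains to show that $B\le\frac65A$.

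Put $x_m=(K+1)/m$ for $2\le m\le K+1$, and $B_m=x_m(1+H_{m-1})-1$. For $m\le K$, the term $i=m-1$ of $B$ is the line through $(x_m,B_m)$ and $(x_{m+1},B_{m+1})$. The term $i=0$ is the constant $K=B_2$. Since $A$ is concave and nondecreasing and $x_{K+1}=1$, it suffices to prove that $B_m\le\frac65A(x_m)$.

Let $x=x_m$, $y=j+1$ and $r=y/x$. The trapezoid rule for the convex function $1/t$ gives
\[
H_K-H_j\ge\ln\frac{K+1}y+\frac1{2y}-\frac1{2(K+1)} .
\]
Therefore
\[
j+x(H_K-H_j)\ge x(1+\ln m)+x(r-1-\ln r)+\frac1{2r}-1-\frac1{2m}.
\]
We have $x\ge1$, $m\ge2$ and $r-1-\ln r\ge0$. The minimum of $r-1-\ln r+\frac1{2r}$ is attained at $r=\frac{1+\sqrt3}2$ and equals $\sqrt3-1-\ln\frac{1+\sqrt3}2>0.42>\frac5{12}$. Hence
\[
A(x_m)\ge x_m(1+\ln m)-\tfrac56 .
\]
Finally, $1+H_{m-1}\le\frac65(1+\ln m)$ for all $m\ge2$. This is checked directly for $m=2,3$. It follows by induction for larger $m$, because $\frac65\ln(1+\frac1m)\ge\frac{12}{10m+5}\ge\frac1m$ when $m\ge3$. Thus $\frac65A(x_m)\ge B_m$, which completes the proof of Theorem~\ref{thm}. \hfill$\Box$

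\subsection{Proofs of the corollaries}
By \emph{line $j$} we mean the $j$th term of \eqref{eq:U}, as a function of $b$. The point $(\frac\tau{\tau+\mu},\frac K{\tau+\mu})$ lies on line $j$ exactly when $\mu+j\tau=j(1+H_K-H_j)$.

\emph{Corollary~\ref{cor:exact}.} The points of $\Xc_3(0)$ and $\Xc_1$ lie on line $K$, at $b=0$ and $b=b_1$. Those of $\Xc_1$ and $\Xc_2$ lie on line $K-1$, at $b_1$ and $b_2$, since both satisfy $\mu+(K-1)\tau=(K^2-1)/K$. The point of $\Xc_3(K-1)$ lies on the horizontal line~$1$, at $b=1-\frac1{KH_K}$. For $K=3$, so does the point from the last row of the table, at $b=8/11$. Hence $L=U$ on the stated ranges.

\emph{Corollary~\ref{cor:thr}.} Lines $K$ and $K-1$ cross at $b_1$, and line $K-1$ has the smaller slope. Together with Corollary~\ref{cor:exact}, this gives (a). Line~$2$ is $K(1+b)/(2H_K-1)$, which is below $K/H_K$ exactly when $b<1-1/H_K$. For $\Xc_3(K-1)$ we have $\tau+\mu=H_K$ and $f=H_K-1$, so $L^{\rm s}(1-1/H_K)\ge K/H_K$. This gives (b).

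\emph{Corollary~\ref{cor:three}.} For $K=3$, $U(b)=\min\{1+2b,\frac98(1+b),\frac{18}{11}\}$. Its vertices are $(0,1)$, $(\frac17,\frac97)$ and $(\frac5{11},\frac{18}{11})$. These are the points that $\Xc_3(0)$, $\Xc_1$ and $\Xc_3(2)$ contribute to $L^{\rm s}$. Hence $L^{\rm s}=U$.

\emph{Corollary~\ref{cor:many}.} Concavity and $L(1)=K/H_K$ give $L(b)\ge bK/H_K$. Line $j=\lceil\ln K\rceil$ gives
\[
U(b)\le\frac{K(b+1/j)}{1+H_K-H_j}=(1+o(1))\Big(b+\frac1j\Big)\frac K{\ln K}.
\]
For fixed $b>0$ the two estimates agree asymptotically. For $\alpha=0$ and $b=1/\ln K$, the second is $O(K/\ln^2K)$, while \eqref{eq:old} is asymptotic to $K/\ln K$. \hfill$\Box$

\end{document}
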